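# A short self-contained proof of Shmerkin's theorem on Bernoulli convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shmerkin proved that homogeneous self-similar measures on the line with similarity dimension greater than 1 are absolutely continuous outside a set of contraction ratios of Hausdorff dimension zero, independent of the weights. His proof rests on Hochman's dimension theorem, and so on the inverse theorem for entropy. We give a complete proof from textbook facts. The inverse theorem is replaced by one observation about distribution functions, Pinsker's inequality and the chain rule.

## 1. Introduction

Fix distinct real numbers $a_1,\dots,a_m$. Let $p=(p_1,\dots,p_m)$ be a probability vector with positive entries, and put $H(p)=-\sum p_i\log p_i$. Let $\zeta_0,\zeta_1,\dots$ be independent with $\mathbb P(\zeta_j=a_i)=p_i$. For $\lambda\in(0,1)$, let $\mu_{\lambda,p}$ be the law of $\sum_{j\ge0}\zeta_j\lambda^j$. This is the self-similar measure of the maps $x\mapsto\lambda x+a_i$ with weights $p$. Its similarity dimension is $H(p)/\log(1/\lambda)$.

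**Theorem 1** (Shmerkin [Sh14, Theorem 1.2]). *There is a set $E\subset(0,1)$ of Hausdorff dimension zero, depending only on $a_1,\dots,a_m$, such that $\mu_{\lambda,p}$ is absolutely continuous whenever $\lambda\notin E$ and $H(p)>\log(1/\lambda)$.*

The digits $\pm1$ give the theorem on biased and unbiased Bernoulli convolutions [Sh14, Theorem 1.1]. We prove Theorem 1 in full. We do not treat the separate results of [Sh14] on convolutions of two Cantor measures.

### Previous work

Erdős [Er40] and Kahane [Ka71] studied unbiased Bernoulli convolutions with $\lambda$ near 1. Solomyak [So95] proved absolute continuity for almost every $\lambda\in(1/2,1)$, and Peres and Schlag [PS00] bounded the dimension of the exceptional set. Theorem 1 was later supplemented by $L^q$ bounds on the density [SS16, Sh19].

Shmerkin splits the random series into two independent parts. One has power Fourier decay, by the Erdős–Kahane argument. The other has dimension 1, and nearly all the difficulty lies in that assertion. The known routes to it are these.

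- Hochman's proof [Ho14] goes through his inverse theorem for entropy. It uses a multiscale analysis of repeated convolutions, the Berry–Esseen theorem and a Plünnecke-type inequality, together with the exact dimensionality theorem of Feng and Hu [FH09]. The proof in [Sh19] uses an inverse theorem for $L^q$ norms.
- Kittle and Kogler [KK25] avoid inverse theorems by summing variances over many blocks of digits and applying a Gaussian approximation.
- The exact overlaps conjecture, proved by OpenAI [OA26] and by Kittle and Kogler [KK26] (see also Rapaport [Ra26]), gives a stronger dimension statement. These proofs combine a new entropy inequality with entropy growth or variance summation.
- The supplementary material to [KK26] includes an eight-page self-contained proof of Hochman's theorem, which also covers unequal contraction ratios. I know that document only from its description in [KK26], so I cannot compare methods with it.

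### What is new

The new part is the proof of full dimension in Section 2. Let $X$ have a homogeneous self-similar law of lower entropy dimension less than 1. We show that for every integer $b\ge3$ there is a constant $C_b$ such that

$$
H\big(\lfloor b^JY\rfloor\,\big|\,\lfloor Y\rfloor\big)\le J+C_b\,I\big(Y;X+Y\,\big|\,\lfloor Y\rfloor\big) \tag{$*$}
$$

for all integers $J\ge0$ and all finitely valued $Y$ independent of $X$. Here $I$ is mutual information.

Think of $Y$ as a message and $X$ as noise. Such noise cannot hide a push to the right, at any scale. So every sufficiently random base-$b$ digit of $Y$ leaks a fixed amount of information, and the chain rule adds up these leaks with no error term. When $Y$ is the rescaled sum of the first $n$ terms of the series, self-similarity allows a total leak of only $o(n)$. Full dimension follows at once.

The argument uses no inverse theorem, repeated convolutions, Gaussian approximation or sumset inequality. A short weighting argument in Section 3 replaces exact dimensionality. Beyond basic measure theory, the paper uses only elementary properties of entropy, Pinsker's inequality, the strong law of large numbers, Plancherel's theorem and Jensen's formula.

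Several ideas are borrowed. The splitting of the series and the pairing of dimension with Fourier decay are Shmerkin's. Proposition 4 is a case of Hochman's theorem, and playing separation against self-similarity is his strategy. Inequality (5) is an easy relative of the Feng–Hu dimension formula. Lemma 2 is related in spirit to Varjú's entropy gain from two-point laws [Va19] and to Kittle's $L^1$ notion of detail [Ki24]. The two lemmas of Section 4 are known, and we include their standard proofs so that nothing is left to a citation.

## 2. Full entropy dimension

Logarithms are natural. We write $\mathcal L(W)$ for the law of $W$, and $\|\sigma\|=|\sigma|(\mathbb R)$ for the total variation norm. For finitely valued $Y$ and real $W$, put $I(Y;W)=H(Y)-H(Y\mid W)$. We use the chain rule and three standard facts (see [CT06]).

**(a) Rounding.** If each of two variables confines the other to at most $M$ values, their entropies differ by at most $\log M$. So for bounded $W$, the entropy $H(\lfloor W\rfloor)$ changes by $O(1)$ if we add to $W$ a constant or a variable with values in $[0,1]$. It changes by $O_\theta(1)$ if we multiply $W$ by a constant in $[1,\theta]$.

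**(b) Pinsker's inequality.**
$$I(Y;W)\ge\tfrac12\sum_y\mathbb P(Y=y)\,\|\mathcal L(W\mid Y=y)-\mathcal L(W)\|^2 .$$

**(c) Approximation.** $I(Y;\lfloor tW\rfloor)\to I(Y;W)$ as $t\to\infty$. Indeed, $\mathbb E[g(W)\mid\lfloor tW\rfloor]\to g(W)$ in $L^1$ for bounded Borel $g$, by approximation with uniformly continuous functions. Apply this to $g(w)=\mathbb P(Y=y\mid W=w)$.

### Setting

In Sections 2 and 3, $\theta>1$ is fixed, and $\xi_1,\xi_2,\dots$ are i.i.d. with finitely many values, all in $[0,\theta-1]$. Put

$$X=\sum_{j\ge1}\xi_j\theta^{-j}\in[0,1],\qquad Y_n=\sum_{j=1}^n\xi_j\theta^{n-j}\in[0,\theta^n-1].$$

Self-similarity says that

$$\theta^nX=Y_n+X_n, \tag{1}$$

where $X_n=\sum_{j\ge1}\xi_{n+j}\theta^{-j}$ is a copy of $X$ independent of $Y_n$. Define

$$h(t)=H(\lfloor tX\rfloor),\qquad \alpha=\liminf_{t\to\infty}\frac{h(t)}{\log t}\in[0,1].$$

Thus $\alpha$ is the lower entropy dimension of $X$. By (1) and (a),

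$$H(\lfloor Y_n\rfloor)=h(\theta^n)+O(1)\ge\alpha n\log\theta-o(n). \tag{2}$$

Also, for every $s>1$,

$$\liminf_{t\to\infty}\,\big(h(st)-h(t)\big)\le\alpha\log s, \tag{3}$$

because if $h(st)-h(t)\ge\beta$ for all large $t$, then telescoping gives $\alpha\ge\beta/\log s$.

### A push to the right cannot be hidden

**Lemma 2.** *If $\alpha<1$, there is $c>0$ with the following property. Let $U\le V$ be random variables, independent of $X$, with values in a common interval of any length $r>0$. Then*
$$\|\mathcal L(X+U)-\mathcal L(X+V)\|\ge c\,\frac{\mathbb EV-\mathbb EU}{r}.$$

*Proof.* We may assume that the interval is $[0,r]$ and that $\Delta=\mathbb EV-\mathbb EU>0$. Put $\sigma=\mathcal L(X+U)-\mathcal L(X+V)$ and $\varepsilon=r\|\sigma\|/\Delta$. We must bound $\varepsilon$ from below.

The key observation is that, since $U\le V$, the function

$$x\mapsto\big(\mathbb P(U\le x)-\mathbb P(V\le x)\big)/\Delta$$

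is a probability density on $[0,r]$. Let $T$ have this density and be independent of the $\xi_j$. Then $X+T$ has density $f(x)=\sigma((-\infty,x])/\Delta$, so

$$\int|f(x+r)-f(x)|\,dx\le\frac1\Delta\int|\sigma|\big((x,x+r]\big)\,dx=\varepsilon .$$

By (1), the density of $\theta^nX+T$ is an average of translates of $f$, and so obeys the same bound. Hence $N=\lfloor(\theta^nX+T)/r\rfloor$ has probabilities $q_j=\mathbb P(N=j)$ with $\sum_j|q_{j+1}-q_j|\le\varepsilon$.

Take an integer $K\ge2$ and cut $\mathbb Z$ into the blocks $\{iK,\dots,iK+K-1\}$. Let $\bar q_j$ be the mean of $q$ over the block containing $j$. Then $q_j\le K\bar q_j$. Also $|q_j-\bar q_j|$ is at most the variation of $q$ on that block, so $\sum_j|q_j-\bar q_j|\le K\varepsilon$. Using $\log x\le x-1$, we get

$$\log K-H(N)+H(\lfloor N/K\rfloor)=\sum_{q_j>0}q_j\log\frac{q_j}{\bar q_j}\le K\sum_j|q_j-\bar q_j|\le K^2\varepsilon .$$

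For $t=\theta^n/(Kr)$ we have $N=\lfloor KtX+T/r\rfloor$ and $\lfloor N/K\rfloor=\lfloor tX+T/(Kr)\rfloor$. Every large $t$ is within a factor $\theta$ of a number of this form. So (a) gives

$$h(Kt)-h(t)\ge\log K-K^2\varepsilon-C\qquad\text{for all large }t,$$

where $C$ depends only on $\theta$. By (3), $K^2\varepsilon\ge(1-\alpha)\log K-C$. Fix $K$ so that the right side is at least 1, and take $c=K^{-2}$. ∎

### Adding up the digits

**Proposition 3.** *If $\alpha<1$, then for every integer $b\ge3$ there is $C_b$ such that $(*)$ holds for all integers $J\ge0$ and all finitely valued $Y$ independent of $X$.*

*Proof.* Write $W=X+Y$. First suppose that $Y$ lies in a half-open interval of length $r$. Divide it into $b$ equal half-open pieces, and let $D$ be the piece containing $Y$. We claim that

$$H(D)\le1+C_b\,I(D;W). \tag{4}$$

We may assume $H(D)\ge1$. Since $\log2<1$, compactness gives $\tau=\tau(b)>0$ such that every probability vector of length $b$ and entropy at least 1 has three entries at least $\tau$. So two non-adjacent pieces each have probability at least $\tau$.

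Let $U$ and $V$ be independent of $X$, with the laws of $Y$ conditioned on the left and the right of these two pieces. Then $V-U\ge r/b$. By Lemma 2, the two corresponding conditional laws of $W$ are at distance at least $c/b$. One of them is therefore at distance at least $c/(2b)$ from $\mathcal L(W)$, and (b) gives $I(D;W)\ge\tau c^2/(8b^2)$. As $H(D)\le\log b$, this proves (4) with $C_b=8b^2\log b/(\tau c^2)$.

For general $Y$, put $D_j=\lfloor b^jY\rfloor$, and note that $D_{j+1}$ determines $D_j$. Conditioning on a value of $D_j$ preserves the law of $X$ and its independence from $Y$. Applying (4) to each conditional law and averaging gives

$$H(D_{j+1}\mid D_j)\le1+C_b\,I(D_{j+1};W\mid D_j).$$

Sum over $0\le j<J$. By the chain rule,

$$H(D_J\mid D_0)\le J+C_b\,I(D_J;W\mid D_0)\le J+C_b\,I(Y;W\mid D_0).\qquad∎$$

### Separation forces full dimension

Consider the following exponential separation condition.

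**(S)** There is $L>0$ such that, for all large $n$, distinct values of $(\xi_1,\dots,\xi_n)$ give values of $Y_n$ at least $e^{-Ln}$ apart.

**Proposition 4.** *If (S) holds and $H(\xi_1)>\log\theta$, then $\alpha=1$.*

*Proof.* Put $W_n=\theta^nX=Y_n+X_n$. By independence and (a),

$$I(Y_n;\lfloor tW_n\rfloor)=h(\theta^nt)-H(\lfloor tY_n+tX_n\rfloor\mid Y_n)=h(\theta^nt)-h(t)+O(1),$$

with an absolute implied constant. Let $t\to\infty$ with $n$ fixed. By (c) and (3),

$$I(Y_n;W_n)\le\alpha n\log\theta+O(1). \tag{5}$$

On the other hand, $W_n$ confines $\lfloor Y_n\rfloor$ to two values. So by (2),

$$I(\lfloor Y_n\rfloor;W_n)\ge H(\lfloor Y_n\rfloor)-\log2\ge\alpha n\log\theta-o(n).$$

Subtracting gives $I(Y_n;W_n\mid\lfloor Y_n\rfloor)=o(n)$.

Suppose that $\alpha<1$. Fix $b\ge3$ and take $J=\lceil Ln/\log b\rceil$. By (S), for large $n$ the integer $\lfloor b^JY_n\rfloor$ determines $\xi_1,\dots,\xi_n$, so its entropy is $nH(\xi_1)$. The integer $\lfloor Y_n\rfloor$ takes at most $\theta^n$ values. Proposition 3, applied to $X_n$ and $Y_n$, therefore gives

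$$nH(\xi_1)-n\log\theta\le H\big(\lfloor b^JY_n\rfloor\,\big|\,\lfloor Y_n\rfloor\big)\le\frac{Ln}{\log b}+1+C_b\cdot o(n).$$

Dividing by $n$ and letting $n\to\infty$, we get $H(\xi_1)-\log\theta\le L/\log b$. For large $b$ this is a contradiction. ∎

## 3. From entropy to absolute continuity

Write $\hat\nu(\omega)=\int e^{2\pi i\omega x}\,d\nu(x)$. A probability measure $\nu$ has *power decay* if $|\hat\nu(\omega)|=O(|\omega|^{-\delta})$ for some $\delta>0$.

**Lemma 5.** *If $\alpha=1$ and $\nu$ has power decay, then $\mathcal L(X)*\nu$ is absolutely continuous.*

*Proof.* Let $\delta$ be a decay exponent of $\nu$, and fix $s\in(0,1)$ with $1-s<2\delta$. By (2), we can fix $n$ such that, with $R=\theta^n$,

$$H(\lfloor Y_n\rfloor)>\log(3R^s).$$

Grouping the digits in blocks of length $n$ gives $X=\sum_{i\ge1}B_iR^{-i}$, where the $B_i$ are independent copies of $Y_n$. Put $q(l)=\mathbb P(\lfloor Y_n\rfloor=l)$ and $w_i=q(\lfloor B_i\rfloor)$. Then $\mathbb E\log w_i=-H(\lfloor Y_n\rfloor)$. By the strong law of large numbers, the events

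$$\Omega_M=\{w_1\cdots w_j\le M(3R^s)^{-j}\text{ for all }j\ge1\}$$

increase to an event of probability 1 as $M\to\infty$. So the measures $\eta_M=\mathbb P(\Omega_M\cap\{X\in\cdot\,\})$ increase to $\mathcal L(X)$. It suffices to show that each $\eta_M*\nu$ is absolutely continuous. Fix $M$.

Let $Q$ be an interval of length $R^{-j}$. We have

$$R^iX=\sum_{l<i}B_lR^{i-l}+B_i+X_{in},\qquad X_{in}\in[0,1].$$

So for each $i\le j$, the event $X\in Q$ confines $B_i$ to an interval of length 2 determined by $Q$ and $B_1,\dots,B_{i-1}$. This confines $\lfloor B_i\rfloor$ to three values. For any set $S$ of three integers, $\mathbb E[\mathbf 1_{\{\lfloor B_i\rfloor\in S\}}/w_i]\le3$. Integrating out $B_j,\dots,B_1$ in turn gives

$$\mathbb E\left[\frac{\mathbf 1_{\{X\in Q\}}}{w_1\cdots w_j}\right]\le3^j,\qquad\text{and hence}\qquad\eta_M(Q)\le MR^{-sj}.$$

Thus $\eta_M$ gives mass $O(r^s)$ to every interval of length $r$.

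It follows that $g=\eta_M*\mathbf 1_{[0,r]}$ satisfies $\|g\|_2^2\le\|g\|_\infty\|g\|_1=O(r^{1+s})$. The Fourier transform of $\mathbf 1_{[0,r]}$ has modulus at least $r/2$ on $|\omega|\le1/(2r)$. Plancherel's theorem with $r=2^{-l-1}$ therefore gives

$$\int_{|\omega|\le2^l}|\hat\eta_M(\omega)|^2\,d\omega=O(2^{l(1-s)}).$$

Summing over dyadic ranges, $\int|\hat\eta_M\hat\nu|^2=O\big(\sum_{l\ge0}2^{l(1-s-2\delta)}\big)<\infty$. So $\eta_M*\nu$ has a density in $L^2$. ∎

## 4. The exceptional parameters

We use the following covering principle, which is immediate from the definition of Hausdorff measure. If $F_n\subset\mathbb C$ has $O(e^{\gamma n})$ points, then the real numbers within $O(e^{-\beta n})$ of $F_n$ for infinitely many $n$ form a set of dimension at most $\gamma/\beta$.

Let $\mathcal P_n$ be the set of nonzero polynomials of degree less than $n$ with coefficients in $\{a_i-a_j:1\le i,j\le m\}$.

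**Lemma 6** (cf. [Ho14]). *There is a set $E_1\subset(0,1)$ of dimension zero such that for each $\lambda\in(0,1)\setminus E_1$ there is $L>0$ with $|P(\lambda)|\ge e^{-Ln}$ for all large $n$ and all $P\in\mathcal P_n$.*

*Proof.* Let $F_n$ be the set of complex roots of members of $\mathcal P_n$, so that $|F_n|\le nm^{2n}$. Let $E_1$ consist of those $\lambda$ such that, for every $\beta>0$, we have $\operatorname{dist}(\lambda,F_n)<e^{-\beta n}$ infinitely often. By the covering principle, $\dim_HE_1=0$.

Let $\lambda\notin E_1$. Then $\operatorname{dist}(\lambda,F_n)\ge e^{-\beta n}$ for some $\beta>0$ and all large $n$. Fix $0<\delta<\lambda$ with $\lambda+2\delta<1$, and put $d=\min_{i\ne j}|a_i-a_j|$.

Write $P\in\mathcal P_n$ as $z^lP_0(z)$ with $P_0(0)\ne0$. Then $|P_0(0)|\ge d$, and $|P_0|$ is bounded on $|z|=\lambda+2\delta$ independently of $P$ and $n$. By Jensen's formula, $P_0$ has at most $K$ zeros in $|z|\le\lambda+\delta$, counted with multiplicity, where $K$ is independent of $P$ and $n$. All other roots of $P$ are at distance at least $\delta$ from $\lambda$. Factoring $P$ gives $|P(\lambda)|\ge d\,\delta^ne^{-K\beta n}$ for large $n$. ∎

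**Lemma 7** (Erdős–Kahane; cf. [PSS00, §6]). *There is a set $E_2\subset(1,\infty)$ of dimension zero such that the following holds for every $\theta\in(1,\infty)\setminus E_2$. For any $m\ge2$ distinct digits and any positive weights, the law $\nu$ of $\sum_{j\ge0}\zeta_j\theta^{-j}$ has power decay.*

*Proof.* Call $\theta$ *good* if there is $\varepsilon>0$ such that, for all large $N$ and all $t\in[1,\theta]$, at least $\varepsilon N$ of the numbers $t,t\theta,\dots,t\theta^N$ are at distance at least $\varepsilon$ from $\mathbb Z$. Let $E_2$ be the set of $\theta>1$ that are not good.

*Decay.* Rescale so that $a_1-a_2=1$, and put $\Phi(\omega)=\mathbb Ee^{2\pi i\omega\zeta_0}$. Then

$$|\Phi(\omega)|^2=\mathbb E\cos\big(2\pi\omega(\zeta_0-\zeta_1)\big)\le1-2p_1p_2(1-\cos2\pi\omega).$$

For $|\omega|=t\theta^N$ with $t\in[1,\theta]$, we have $|\hat\nu(\omega)|\le\prod_{n=0}^N|\Phi(t\theta^n)|$. If $\theta$ is good, this is exponentially small in $N$, uniformly in $t$. That is power decay.

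*Dimension.* Fix $1<u<v$. For $\theta\in[u,v]$ and $t\in[1,\theta]$, write $t\theta^n=K_n+e_n$, where $K_n\ge1$ is an integer and $|e_n|\le1/2$. Put $d_n=K_{n+1}-\theta K_n=\theta e_n-e_{n+1}$. Then

$$\frac{K_{n+1}}{K_n}-\theta=\frac{d_n}{K_n}=O(u^{-n}), \tag{6}$$

and

$$\Big|K_{n+2}-\frac{K_{n+1}^2}{K_n}\Big|=\Big|d_{n+1}-\frac{K_{n+1}}{K_n}d_n\Big|\le A\max(|e_n|,|e_{n+1}|,|e_{n+2}|),$$

where $A\ge1$ and the implied constant depend only on $v$. Fix $0<\varepsilon<1/(2A)$. Given $K_n$ and $K_{n+1}$, there are at most $A+1$ possibilities for $K_{n+2}$. If the three errors all have modulus less than $\varepsilon$, then $K_{n+2}$ must be the integer nearest to $K_{n+1}^2/K_n$.

Now let $\theta\in E_2\cap[u,v]$. For infinitely many $N$ there is a $t$ for which fewer than $\varepsilon N$ of $e_0,\dots,e_N$ have modulus at least $\varepsilon$. Then all but at most $3\varepsilon N$ of $K_2,\dots,K_N$ follow the nearest-integer rule. There are $O(1)$ choices for $(K_0,K_1)$. So the number of sequences $(K_0,\dots,K_N)$ that arise in this way, over all $\theta$ and $t$, is at most

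$$O(1)\,(A+1)^{3\varepsilon N}\sum_{j\le3\varepsilon N}\binom Nj=O(e^{\gamma N}),\qquad\gamma=\varepsilon+3\varepsilon\log\frac{A+1}{\varepsilon}.$$

Here we used $\varepsilon^{3\varepsilon N}\sum_{j\le3\varepsilon N}\binom Nj\le(1+\varepsilon)^N$.

By (6), $\theta$ is within $O(u^{-N})$ of $K_N/K_{N-1}$. The covering principle gives $\dim_H(E_2\cap[u,v])\le\gamma/\log u$. Let $\varepsilon\to0$, and then cover $(1,\infty)$ by countably many intervals $[u,v]$. ∎

## 5. Proof of Theorem 1

For $m=1$ there is nothing to prove, so let $m\ge2$. Put

$$E=E_1\cup\bigcup_{k\ge2}\{\lambda\in(0,1):\lambda^{-k}\in E_2\}.$$

This set does not depend on $p$. It has dimension zero, since the maps $\theta\mapsto\theta^{-1/k}$ are Lipschitz on $(1,\infty)$.

Let $\lambda\notin E$ and $H(p)>\log(1/\lambda)$. Choose $k\ge2$ with $(k-1)H(p)>k\log(1/\lambda)$, and put $\theta=\lambda^{-k}$. Separating every $k$-th term gives $\sum_{l\ge0}\zeta_l\lambda^l=X+Z$, where

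$$Z=\sum_{j\ge0}\zeta_{kj}\theta^{-j},\qquad X=\sum_{j\ge1}\xi_j\theta^{-j},\qquad\xi_j=\sum_{i=1}^{k-1}\zeta_{kj-i}\lambda^{-i}.$$

The $\xi_j$ are i.i.d. and independent of $Z$. An invertible affine change of the $a_i$ affects neither absolute continuity nor the conclusions of Lemmas 6 and 7, apart from constants. So we may assume that $0\le\xi_j\le\theta-1$, which is the setting of Section 2.

We have

$$Y_n=\theta^n\sum_{0<l<kn,\ k\nmid l}\zeta_l\lambda^l .$$

Two different choices of these $(k-1)n$ digits $\zeta_l$ give values of $Y_n$ that differ by $\theta^nP(\lambda)$ for some $P\in\mathcal P_{kn}$. By Lemma 6, for large $n$ these values are at least $e^{-Lkn}$ apart. This proves (S). It also shows that $(\xi_1,\dots,\xi_n)$ determines these digits, so

$$H(\xi_1)=(k-1)H(p)>\log\theta .$$

Proposition 4 now gives $\alpha=1$. By Lemma 7, $\mathcal L(Z)$ has power decay. By Lemma 5, $\mu_{\lambda,p}=\mathcal L(X)*\mathcal L(Z)$ is absolutely continuous. ∎

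## References

[CT06] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[Er40] P. Erdős, On the smoothness properties of a family of Bernoulli convolutions, *Amer. J. Math.* 62 (1940), 180–186.

[FH09] D.-J. Feng and H. Hu, Dimension theory of iterated function systems, *Comm. Pure Appl. Math.* 62 (2009), 1435–1500.

[Ho14] M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, *Ann. of Math.* 180 (2014), 773–822.

[Ka71] J.-P. Kahane, Sur la distribution de certaines séries aléatoires, *Bull. Soc. Math. France, Mém.* 25 (1971), 119–122.

[Ki24] S. Kittle, Absolutely continuous self-similar measures with exponential separation, *Ann. Sci. Éc. Norm. Supér.* 57 (2024).

[KK25] S. Kittle and C. Kogler, Dimension of contracting on average self-similar measures, arXiv:2501.17795.

[KK26] S. Kittle and C. Kogler, The exact overlaps conjecture for self-similar measures on the real line, arXiv:2610.10511.

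[OA26] OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint 148, github.com/openai/math, 2026.

[PS00] Y. Peres and W. Schlag, Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions, *Duke Math. J.* 102 (2000), 193–251.

[PSS00] Y. Peres, W. Schlag and B. Solomyak, Sixty years of Bernoulli convolutions, in *Fractal Geometry and Stochastics II*, Birkhäuser, 2000, 39–65.

[Ra26] A. Rapaport, The exact overlaps conjecture for diagonal self-affine sets, arXiv:2612.02048.

[Sh14] P. Shmerkin, On the exceptional set for absolute continuity of Bernoulli convolutions, *Geom. Funct. Anal.* 24 (2014), 946–958; arXiv:1303.3992.

[Sh19] P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, *Ann. of Math.* 189 (2019), 319–391.

[SS16] P. Shmerkin and B. Solomyak, Absolute continuity of self-similar measures, their projections and convolutions, *Trans. Amer. Math. Soc.* 368 (2016), 5125–5151.

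[So95] B. Solomyak, On the random series $\sum\pm\lambda^n$ (an Erdős problem), *Ann. of Math.* 142 (1995), 611–625.

[Va19] P. P. Varjú, Absolute continuity of Bernoulli convolutions for algebraic parameters, *J. Amer. Math. Soc.* 32 (2019), 351–397.
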